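\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath}
\usepackage{hyperref}

\begin{document}

\begin{frontmatter}

\title{Non-isothermal stress relaxation in metallic glasses from the excess entropy curve: an exact relation and sharp bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The depth of stress relaxation in linearly heated metallic glasses is known to correlate with the mixing entropy and with the entropy rise $\Delta_S$ in the supercooled liquid range. We derive a quantitative relation between stress relaxation and calorimetry for a glass made of elastically coupled regions with first-order kinetics. Up to explicitly bounded corrections, the torque obeys $M_0/M=1+Q/(\kappa H)$. Here the released heat $Q$ and the enthalpy $H$ remaining above the equilibrium liquid follow from the excess entropy curve, and $\kappa$ is an elastic constant of the sample and machine. No kinetic parameter is fitted. For $\kappa=1$ and a fictive temperature of at least $1.1\,T_g$, the model fixes the depth to $\pm10\%$ up to $0.95\,T_g$ for every activation energy spectrum. For arbitrary relaxation rates and $\kappa\ge1$ we obtain the best possible bounds. The relation explains how $\Delta_S$, which is measured above $T_g$, enters the relaxation below $T_g$, and shows that $\Delta_S$ and the mixing entropy alone cannot determine it.
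\end{abstract}

\begin{keyword}
metallic glasses \sep stress relaxation \sep calorimetry \sep excess entropy \sep fictive temperature
\end{keyword}

\end{frontmatter}

\section{Introduction}

Metallic glasses (MGs) are called high-entropy when their mixing entropy $\Delta S_{mix}$ reaches $1.5R$, where $R$ is the gas constant. Such glasses tend to have a small excess entropy $\Delta S$ over the counterpart crystal \cite{APL} and a large viscosity at the glass transition temperature $T_g$ \cite{Visc}. Most recently, the vibrational entropy of their defects was correlated with $\Delta S_{mix}$, and its change on relaxation with the released heat \cite{Gonch}.

Afonin et al.\ \cite{Afonin} measured the torque $M$ in six MGs heated at a fixed twist. They found that the depth $\Delta_M=1-M/M_0$ falls with $\Delta S_{mix}$ and grows with $\Delta_S=[\Delta S(T_x)-\Delta S(T_g)]/R$, where $T_x$ is the crystallization onset. They proposed $\Delta_S$ for a rough calorimetric estimate of stress relaxation. This estimate needs a separate regression at each temperature, and its correlation coefficients are about 0.7--0.9. They also asked why a quantity measured above $T_g$ should govern the relaxation below $T_g$, and gave a qualitative answer in terms of frozen-in defects.

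The calculations of stress relaxation known to us need the kinetics as input. In the directional structural relaxation model, the rearrangements that relax the structure also produce the strain \cite{Kosilov}, an idea that we adopt. The activation energy spectrum in that approach is reconstructed from mechanical data \cite{Bobrov}. Fictive temperature models \cite{Tool,Nara,Moyn,KAHR} need fitted relaxation times and their dependence on temperature and structure. A recent material-time model of MGs is calibrated on measured stress relaxation \cite{Singh}.

In this work we eliminate the unknown kinetics between the thermal and the mechanical response. This gives $\Delta_M(T)$ for an individual glass, with error bounds, from its curve $\Delta S(T)$. The results are proved within the class of models defined below. No new measurements are reported.

\section{Model}

Two identical samples are heated at a rate $\dot T$ from room temperature $T_0$, one in a calorimeter and one in a torsion machine. A prime denotes $d/dT$. The glass consists of small regions sorted into groups $i$, and $\langle\cdot\rangle$ is the volume average. Group $i$ has a relaxation time $\tau_i$, which is not affected by the load. We require only that $k_i(T)=1/(\dot T\tau_i)$ be non-negative and piecewise continuous along the run. The rates may thus depend on temperature, structure and history in any way.

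The excess enthalpy of a group obeys
\begin{equation}
h_i'=-k_i\,[h_i-h_e(T)], \label{kin}
\end{equation}
where $h_e$ is the excess enthalpy of the equilibrium liquid. Its slope $\Delta C=h_e'>0$ is taken constant; for many MGs it is near $3R/2$ \cite{Ke}. Equation (\ref{kin}) covers the multi-mode fictive temperature models \cite{Nara,Moyn,KAHR} and first-order kinetics with a spectrum of activation energies \cite{Gibbs}. We make three further assumptions, each of which is weakened at the end of Section 3:
\begin{enumerate}
\item[(i)] All groups start with the same enthalpy $h_0=h_e(T_f)$, where $T_f$ is the initial fictive temperature.
\item[(ii)] The local shear stress relaxes at the same rate $k_i$ as the enthalpy.
\item[(iii)] The regions interact through the mean elastic field.
\end{enumerate}
Temperature changes of the elastic moduli are neglected. So is the difference between the heat capacities of frozen glass and crystal, in line with the constancy of $\Delta S$ below 500 K \cite{Afonin}.

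The calorimetric excess entropy satisfies $T\,d\Delta S=d\langle h_i\rangle$. We define
\begin{equation}
Q=h_0-\langle h_i\rangle=-\int_{T_0}^{T}T\,d\Delta S,\qquad
D=\Delta C\,(T_f-T),\qquad H=D-Q. \label{QDH}
\end{equation}
Thus $Q$ is the heat already released, and $H=\langle h_i\rangle-h_e$ is the enthalpy still stored above the liquid. We consider the range in which $Q$ does not decrease and $H>0$. If the liquid reaches equilibrium before it crystallizes, then $H(T_x)=0$, and therefore
\begin{equation}
D(T)=\Delta C\,(T_x-T)+Q_g-R\bar T\Delta_S. \label{area}
\end{equation}
Here $Q_g=Q(T_g)$, and $R\bar T\Delta_S=\int_{T_g}^{T_x}T\,d\Delta S$ is the heat absorbed in the supercooled liquid (SCL) range, with $T_g\le\bar T\le T_x$. Equation (\ref{area}) is the usual area-matching rule for $T_f$ \cite{Moyn,Yue}.

The mechanical response is linear and is the same throughout the cross-section, so the mean stress in units of its initial value is $M/M_0$. Let $\gamma_i$ be the inelastic strain in units of the initial elastic strain. Let $\chi$ be the torsional stiffness of the sample divided by that of the measuring filament in series with it. A fixed total twist gives $\langle\gamma_i\rangle=(1+\chi)\Delta_M$. The local stress in the Eshelby--Kr\"oner approximation \cite{Eshelby,Kroner} is
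\[
\sigma_i=M/M_0-(1-\beta)(\gamma_i-\langle\gamma_i\rangle),
\]
where $\beta\approx0.46$ for spheres at a Poisson ratio of 0.37. We set
\begin{equation}
\kappa=(1-\beta)(1+\chi),\qquad g=1+(\kappa-1)\Delta_M,
\end{equation}
and write $e_i=(1-\beta)\gamma_i$ and $q_i=h_0-h_i$. Then $\sigma_i=g-e_i$, and the model becomes
\begin{equation}
\begin{aligned}
q_i'&=k_i(D-q_i), & \langle q_i\rangle&=Q,\\
e_i'&=k_i(g-e_i), & \langle e_i\rangle&=\kappa\Delta_M,
\end{aligned}\label{model}
\end{equation}
with $q_i=e_i=0$ at $T_0$. The value $\kappa=1$ corresponds to $\chi\approx0.85$, or to parallel elements ($\beta=0$) in a rigid machine.

\section{Results}

\textit{Exact relation.} The solutions of Eqs (\ref{model}) satisfy
\begin{equation}
q_i=\int_{T_0}^{T}D(s)\,\ell_i\,ds,\quad
e_i=\int_{T_0}^{T}g(s)\,\ell_i\,ds,\quad
\ell_i=k_i(s)\,e^{-\int_s^Tk_i}. \label{sol}
\end{equation}
The integral of $\ell_i$ is $f_i=1-e^{-K_i}$, where $K_i=\int_{T_0}^Tk_i$. The average $F=\langle f_i\rangle$ is the fraction of the glass that has rearranged at least once (cf.\ Ref.\ \cite{Fielding}). For $F>0$, the function $\langle\ell_i\rangle/F$ is a probability density for the temperature $s$ of the latest rearrangement. Let $a$ and $b$ be the means of $T-s$ and of $\Delta_M(T)-\Delta_M(s)$ under this density. Averaging Eq.(\ref{sol}) gives
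\begin{equation}
Q=F\,(D+a\,\Delta C),\qquad \kappa\Delta_M=F\,[g-(\kappa-1)b]. \label{two}
\end{equation}
Eliminating $F$ and using $\kappa D-(\kappa-1)Q=Q+\kappa H$, we obtain
\begin{equation}
\Delta_M=\frac{Q\,[1-(\kappa-1)b]}{Q+\kappa\,(H+a\,\Delta C)}. \label{exact}
\end{equation}
The kinetics enters only through the lags $a$ and $b$. When they are neglected,
\begin{equation}
\frac{M_0}{M}=1+\frac{Q}{\kappa H}. \label{law}
\end{equation}

\textit{Error for thermally activated rates.} Suppose that every rate grows at least $e$-fold over a temperature interval $w$, in the sense that
\begin{equation}
k_i(s)\,e^{-s/w}\ \text{does not decrease for } s\le T. \label{act}
\end{equation}
The exponential factor in $\ell_i$ also does not decrease with $s$. As a function of $y=T-s\ge0$, extended by zero beyond $T-T_0$, the kernel $\ell_i$ is therefore $e^{-y/w}$ times a non-increasing factor. By Chebyshev's integral inequality, such a factor cannot raise the mean of $y$ above its value $w$ for the exponential distribution. Hence $0\le a\le w$.

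For Arrhenius kinetics a single value of $w$ serves for all spectra. Let $1/\tau_i=\nu_i\exp(-E_i/RT)$ with $\nu_i\ge10^{13}$ s$^{-1}$, and let $\dot T\le3$ K/min and $T_0\ge290$ K. If $E_i\ge30RT$, then $d\ln k_i/ds=E_i/Rs^2\ge30/T$, and the mean of $y$ for this group is at most $T/30$. If $E_i<30RT$, then over the last kelvin of heating
\[
k_i>2\times10^{14}\,e^{-30.11}\ \mathrm{K^{-1}}>16\ \mathrm{K^{-1}}.
\]
The share of $\ell_i$ with $y>1$ K is then below $e^{-16}$, so the mean of $y$ is below $1\,\mathrm{K}+Te^{-16}<T/30$. Thus $a\le w=T/30$ for every distribution of the $E_i$.

In both cases Eq.(\ref{two}) gives
\begin{equation}
B_w\le F\le B,\qquad B_w=\frac{Q}{D+w\,\Delta C},\qquad B=\frac QD. \label{band}
\end{equation}
The relative half-width of this interval is $w/[2(T_f-T)+w]$. For $w=T/30$ it is below 10\% whenever $T_f\ge1.1\,T_g$ and $T\le0.95\,T_g$.

For $\kappa=1$ we have $\Delta_M=F$, so Eq.(\ref{band}) bounds the depth itself. For other $\kappa$ we use the increasing functions
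\begin{equation}
\Psi(x)=\frac{x}{x+\kappa(1-x)},\qquad
\Phi(x)=\frac{e^{(\kappa-1)x/\kappa}-1}{\kappa-1},
\end{equation}
both of which reduce to $x$ at $\kappa=1$. Equation (\ref{two}) reads $\Delta_M=\Psi(F)[1-(\kappa-1)b]$, and $|b|\le w\max|\Delta_M'|$. There is also a bound that does not involve the slope of the torque curve. If the torque never increases, then
\begin{equation}
\Delta_M\ \text{lies between}\ \Phi(F)\ \text{and}\ \Psi(F). \label{between}
\end{equation}
Indeed, $b\ge0$ in this case, so $\Psi(F)-\Delta_M$ has the sign of $\kappa-1$. The same sign is taken by
\[
\kappa\Delta_M'-gF'=\Big\langle k_i(T)\int_{T_0}^T[g(T)-g(s)]\,\ell_i\,ds\Big\rangle .
\]
Since $\Phi(F)$ solves $\kappa\Delta_M'=gF'$, the difference $\Delta_M-\Phi(F)$ has this sign too, which proves (\ref{between}). For $\kappa\ge1$ the torque is automatically monotonic. The reason is that $\sigma_i'=-k_i\sigma_i+(1-1/\kappa)\langle k_j\sigma_j\rangle$ keeps all $\sigma_i$ positive, and $\kappa\Delta_M'=\langle k_i\sigma_i\rangle$.

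\textit{Sharp bounds for arbitrary rates.} We now drop thermal activation. For $\kappa\ge1$ and any rates,
\begin{equation}
\Phi(A)\le\Delta_M\le\Psi(B),\qquad A=\int_{T_0}^{T}\frac{dQ}{D}. \label{sharp}
\end{equation}
To prove this, note that $\rho=g/D$ does not decrease. Equation (\ref{sol}) then gives
\[
z_i\equiv\rho q_i-e_i=\int_{T_0}^T[\rho(T)-\rho(s)]\,D(s)\,\ell_i\,ds\ge0 .
\]
The inequality $\langle z_i\rangle\ge0$ means $\kappa\Delta_M\le gB$, which is the upper bound. By Eq.(\ref{model}), $\langle k_iz_i\rangle=\kappa\Delta_M'-\rho Q'$. Hence $\kappa\Delta_M'\ge gA'$, which integrates to the lower bound.

Both bounds are best possible for every exothermal curve $Q(T)$, in the sense that they are approached by rates that reproduce this curve to any accuracy. Take a fine grid of temperatures $T_j$.

For the lower bound, let a fresh group of volume $A(T_j)-A(T_{j-1})$ relax fully in a short pulse at $T_j$ and remain frozen afterwards. As the grid is refined, the heat increments tend to $D\,dA=dQ$, and $\kappa\,d\Delta_M=g\,dA$. Thus $\Delta_M\to\Phi(A)$.

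For the upper bound, let a fresh group of volume $B(T_j)-B(T_{j-1})\ge0$ acquire a very large rate at $T_j$ and keep it. All mobile groups then have $q_i=D$ and $e_i=g$. In the limit the heat is $BD=Q$, and $\kappa\Delta_M=Bg$, so $\Delta_M\to\Psi(B)$. The required volumes are available in both constructions because $A\le B<1$.

For $\kappa<1$, the proof of Eq.(\ref{sharp}) applies as long as $g/D$ does not decrease. Without this condition one still has $A\le F\le B$, which is Eq.(\ref{sharp}) at $\kappa=1$, since $F$ does not depend on $\kappa$. For a monotonic torque, Eq.(\ref{between}) then gives $\Psi(A)\le\Delta_M\le\Phi(B)$.

\textit{Non-uniform initial state.} Let the $h_i(T_0)$ differ, with mean $h_0$. Solving Eq.(\ref{kin}) as before gives
\begin{equation}
Q=F\,(D+a\,\Delta C-\delta),\qquad \delta=\langle f_i\,[h_0-h_i(T_0)]\rangle/F. \label{delta}
\end{equation}
The upper bound becomes $F\le Q/(D-\delta_{max})$, where $\delta_{max}=h_0-\min h_i(T_0)$, provided that $\delta_{max}<D$.

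The lower bound needs no correction if the glass was cooled monotonically from equilibrium and the groups keep the same order of rates at all times. The latter condition holds for a common material time, and for Arrhenius rates with a common prefactor. During cooling $h_i\ge h_e$, and for $\tau_i\le\tau_j$ the equation
\[
\frac{d(h_j-h_i)}{dt}=-\frac{h_j-h_i}{\tau_j}+\Big(\frac1{\tau_i}-\frac1{\tau_j}\Big)(h_i-h_e)
\]
shows that $h_j\ge h_i$. Faster groups thus have smaller $h_i(T_0)$ and larger $f_i$. Chebyshev's sum inequality gives $\delta\ge0$, so $F\ge B_w$ remains valid for activated rates.

The same ordering gives a bound that needs no thermal activation. With $p_i=1-f_i$, Eq.(\ref{kin}) yields
\[
\frac{h_i-h_e}{p_i}=h_i(T_0)-h_e(T_0)-\Delta C\int_{T_0}^T\frac{ds}{p_i(s)},
\]
which is smaller for faster groups. Chebyshev's inequality with weights $p_i$ gives $\langle p_i\rangle\langle k_i(h_i-h_e)\rangle\le\langle k_ip_i\rangle\langle h_i-h_e\rangle$, that is, $(1-F)Q'\le F'H$. Therefore
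\begin{equation}
F\ge1-\exp\Big(-\int_{T_0}^T\frac{dQ}{H}\Big), \label{tool}
\end{equation}
with equality for Tool's single relaxation time \cite{Tool}.

\textit{Faster relaxation of stress.} Stress may relax faster than structure, as found in oxide glasses \cite{Lanc}. Let the rate in the equation for $e_i$ lie between $k_i$ and $rk_i$, with $r\ge1$. The proof of Eq.(\ref{between}) uses only the mechanical equations, so it holds with the fraction $F_\sigma$ defined by these rates. Jensen's inequality gives
\begin{equation}
F\le F_\sigma\le1-\langle p_i^r\rangle\le1-(1-F)^r.
\end{equation}
If Eq.(\ref{act}) holds up to $T+w\ln r$, then $rk_i(s)\le k_i(s+w\ln r)$, and also $F_\sigma(T)\le F(T+w\ln r)$. The mismatch then shifts the fraction by at most $w\ln r$ in temperature.

\textit{Full elastic interaction.} A lower bound survives without the mean-field approximation. Consider an elastically uniform and isotropic sample, with ends free to warp, that undergoes local Maxwell shear flow at the rate $rk_i$ with constant $r\ge1$. Assume a common material time, $k_i=c_i\xi'(T)$. The regions may have any shapes and arrangement, provided that each group initially holds a share of the sample's elastic energy equal to its volume fraction. Then
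\begin{equation}
\Delta_M\ge\frac{3F}{4+\chi\,(4-3F)}. \label{full}
\end{equation}

The proof uses the complementary energy principle. Let $(\cdot,\cdot)$ be the elastic energy product of stress states of the sample and filament, normalized by $(\sigma_0,\sigma_0)=1$ for the initial state. Let $P$ select the deviatoric stress in the sample, and let $\Pi$ be the orthogonal projection onto equilibrated states. At fixed twist, virtual work gives $\sigma'=-\Pi\,rkP\sigma$ and $M/M_0=(\sigma_0,\sigma)$. Hence $\sigma=e^{-L}\sigma_0$, where $L=\Pi\,rKP\,\Pi$ is symmetric and non-negative. Since $e^{-x}\le1/(1+x)$,
\[
\frac{M}{M_0}\le(\sigma_0,(1+L)^{-1}\sigma_0)
=\max_{\tilde\sigma}\,\big[2(\sigma_0,\tilde\sigma)-(\tilde\sigma,(1+rKP)\tilde\sigma)\big],
\]
where the maximum is over equilibrated states.

Let $\tilde\sigma$ carry the torque $\mu M_0$, and put $\theta=1/(1+\chi)$. Virtual work gives $(\sigma_0,\tilde\sigma)=\mu$, of which the sample contributes $\theta\mu$. The filament contributes $(1-\theta)\mu^2$ to the quadratic term. Because $\sigma_0$ is a pure shear, the Cauchy--Schwarz inequality shows that the sample contributes at least $\theta\mu^2/u$, where $u=\langle1/(1+rK_i)\rangle$. Maximizing over $\mu$ gives $M/M_0\le1/(1-\theta+\theta/u)$, or $\Delta_M\ge(1-u)/(1+\chi u)$.

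It remains to show that $1-u\ge3F/4$. This follows from $K/(1+K)\ge\frac34(1-e^{-K})$, which is equivalent to $(3-K)e^K\le3+3K$. For $K\le2$, the power series of the left side is at most $3+2K+K^2/2$. For $K\ge2$, the left side is at most $e^2<9$. This proves Eq.(\ref{full}), in which $F$ may be replaced by the calorimetric bound (\ref{tool}).

\section{Discussion}

Equations (\ref{area}) and (\ref{band}) give, for $\kappa=1$ and within the stated error,
\begin{equation}
\Delta_M(T)\simeq B=\frac{Q(T)}{\Delta C\,(T_x-T)+Q_g-R\bar T\Delta_S}. \label{final}
\end{equation}
This answers, within the model, the question raised in Ref.\ \cite{Afonin}. The SCL data locate the equilibrium line and so reveal the enthalpy still frozen in at $T_g$,
\[
H(T_g)=\Delta C\,(T_x-T_g)-R\bar T\Delta_S .
\]
Regions that have not rearranged by $T_g$ release their heat inside the SCL range, which reduces $\Delta_S$. The same regions carry the torque below $T_g$.

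At a fixed exothermal curve and fixed $T_x$, $\bar T$ and $\Delta C$, differentiation gives
\begin{equation}
\frac{\partial B}{\partial\Delta_S}=\frac{R\bar T\,Q}{D^2},\qquad
\frac{\partial A}{\partial\Delta_S}=R\bar T\int_{T_0}^T\frac{dQ}{D^2}. \label{slope}
\end{equation}
Both derivatives are positive once relaxation has begun, and both grow on heating towards $T_g$. These are the two trends observed for $\Delta_M$ in Ref.\ \cite{Afonin}. Equation (\ref{sharp}) also requires the torque to start falling when heat starts to be released. Both onsets were found at about 500 K in Zr$_{35}$Hf$_{13}$Al$_{11}$Ag$_8$Ni$_8$Cu$_{25}$ \cite{Afonin}.

\begin{table}[t]
\centering
\caption{Bounds for the illustrative glass described in the text, at $\kappa=1$. For arbitrary rates, $A\le\Delta_M\le B$. For Arrhenius rates with any spectrum, $B_w\le\Delta_M\le B$.}
\label{tab}
\begin{tabular}{ccccc}
\hline\hline
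$T/T_g$ & $A$ & $B_w$ & $B$ & $\partial B/\partial\Delta_S$\\
\hline
0.80 & 0.089 & 0.093 & 0.100 & 0.20\\
0.85 & 0.152 & 0.169 & 0.185 & 0.44\\
0.90 & 0.227 & 0.272 & 0.306 & 0.88\\
0.95 & 0.319 & 0.420 & 0.489 & 1.77\\
\hline
\end{tabular}
\end{table}

Table \ref{tab} illustrates the magnitudes with assumed round numbers: $T_g=700$ K, $T_x=770$ K and $\Delta C=12.5$ J/(mol K). A heat of 1000 J/mol is released uniformly between 500 K and $T_g$, and 625 J/mol is absorbed uniformly in the SCL range. Then $\Delta_S\approx0.10$, $T_f=800$ K, $B=0.4(T-500)/(800-T)$ and $A=0.4\ln[300/(800-T)]$, with $T$ in kelvin. The slope rises from 0.20 to 1.77, while the measured regression slopes rise from 0.69 to 2.5 \cite{Afonin}. Only the trend and the order of magnitude can be compared, because $Q$ and $T_x-T_g$ also vary between alloys.

The model further shows that $\Delta_S$ is not sufficient by itself. In the construction for the upper bound in Eq.(\ref{sharp}), the state at $T_g$ depends only on the total mobile fraction. One may therefore redistribute the heat $Q_g$ below $T_g$ at will without changing anything above $T_g$. The quantities $T_g$, $T_x$, $\Delta S(T_g)$, $\Delta S(T_x)$ and $\Delta_S$ all stay fixed, while $\Delta_M(T)$ takes any value between 0 and $\Psi(Q_g/D(T))$. In the example at $0.95\,T_g$, this range is 0--0.59. The full entropy curve narrows it to 0.32--0.49, and Arrhenius kinetics narrows it to 0.42--0.49.

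The mixing entropy does not appear in any of the bounds. At given $\kappa$, it can change the depth beyond their width only by changing the calorimetric curve. Resistance to stress relaxation corresponds to a small ratio $Q/H$ in conventional and high-entropy MGs alike. We have not derived how this ratio depends on composition. Equation (\ref{law}) also shows that different samples should be compared through $\kappa\Delta_M/(1-\Delta_M)$ rather than $\Delta_M$. For a given filament, $\chi$ scales with the cube of the ribbon thickness, and so changes by a factor of 2.7 between 25 and 35 $\mu$m.

A direct test requires the full curves $\Delta S(T)$ and $M(T)$ together with $\chi$, and has not been made here. The lower bounds on the depth are the more robust, since they persist, in the forms derived above, when assumptions (i)--(iii) are weakened. A depth above the upper bound would point to a broad initial enthalpy distribution, to stress relaxing faster than enthalpy, or to strain localization. For a glass that crystallizes before reaching equilibrium, Eq.(\ref{area}) does not apply, and $h_e$ must be taken from data on the melt.

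\section{Conclusions}

For a glass of elastically coupled regions with first-order kinetics, the depth of stress relaxation on heating is tied to the excess entropy curve by the exact relation (\ref{exact}). With thermally activated rates this relation reduces to $M_0/M=1+Q/(\kappa H)$, with an error bound that does not depend on the activation energy spectrum. With arbitrary rates and $\kappa\ge1$, the best possible calorimetric bounds are given by Eq.(\ref{sharp}). Lower bounds remain valid for a non-uniform quenched state, for faster relaxation of stress and, with a common material time, for full elastic interaction.

The parameter $\Delta_S$ enters through the enthalpy that remains frozen in at $T_g$. This gives the observed sign of its correlation with the relaxation depth and the growth of the slope with temperature. Predicting the depth also requires the exothermal part of the entropy curve, which is recorded in the same calorimetric scan.

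\end{document}
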